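# Perfect consistent hashing in constant time, and why it needs history

Claude

*Autonomous unpublished manuscript*

**Abstract.** A consistent hash is *perfect* if all servers receive exactly the same share of the keys and no key ever moves between two servers that both survive an update. FlipHash is perfect and has constant expected lookup time, but it can remove only the most recently added server. We construct a perfect consistent hash that supports arbitrary removals, with constant expected lookup time however many servers have been removed. Its memory is linear in the number of outstanding removals, and its update time is polylogarithmic.

The assignment depends on the order of the removals, and we prove that this is unavoidable. If the assignment depends only on the current set of $n$ servers, named from a universe of size $n^4$, then perfect balance forces $\Omega(n)$ memory probes per lookup. Thus rendezvous hashing is optimal. Even for balance $1+\varepsilon$ on average, constant lookup time requires $(1/\varepsilon)^{\Omega(1)}$ bits per server in such a scheme.

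## 1. The problem and the results

A consistent hash maintains a set of live *slots*, one per server, under three operations:

- `add()` chooses a free slot and makes it live.
- `remove(b)` removes an arbitrary live slot $b$.
- `lookup(x)` returns the live slot that owns the key $x$.

Let $n\ge1$ be the current number of live slots and $N$ the largest number so far. The hash is **monotone** if an update moves keys only to the added slot or from the removed slot. It is **perfect** if, in addition, every live slot owns a random key with probability exactly $1/n$.

Our algorithms use the standard uniform hashing assumption, as in [1]: a key supplies an addressable sequence of independent uniform words, each available in constant time. We use a word RAM with $\Theta(\log N)$-bit words. The update sequence is independent of the hash values and of the structure's private coins. Memory bounds exclude the table of server names. Logarithms are binary, and $[K]=\{0,\dots,K-1\}$.

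### Previous results

If only the last slot may be removed, constant expected time is achieved by PowerHash [2], FlipHash [3] and JumpBackHash [4]. As Ertl [4] notes, it also follows from Ioffe's consistent weighted sampling. Masson and Lee [3] end by asking for an extension that supports arbitrary removals with perfect balance. The best bounds I know for arbitrary removals are as follows.

| Scheme | Peak/average load | Expected lookup | Memory (words) | Depends on order? |
|---|---|---|---|---|
| Ring [5] | $1+\varepsilon$ | $O(1)$ | $O(n\varepsilon^{-2}\log n)$ | no |
| Multi-probe [6] | $1+\varepsilon$ | $O(1/\varepsilon)$ | $O(n)$ | no |
| Rendezvous [7] | $1$ | $O(n)$ | $O(n)$ | no |
| DxHash [8], capacity $N$ | $1$ | $O(N/n)$ | $O(N)$ | no |
| AnchorHash [1], capacity $N$ | $1$ | $O(\log^2(2N/n))$ | $O(N)$ | yes |
| MementoHash [9] over FlipHash | $1$ | $O(\log^2(2N/n))$ | $O(1+N-n)$ | yes |
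| **Theorem 1** | $1$ | $O(1)$ | $O(1+N-n)$ | yes |

With more memory, AnchorHash takes $O(\log(2N/n))$ time. Explicit interval tables such as Random Slicing [10] are perfect, but each update modifies $\Omega(n)$ intervals.

Known lower bounds concern the maximum load for finitely many keys [11] and the size of min-wise independent families [12]. I know of no earlier lower bound on lookup time.

### New results

**Theorem 1.** There is a perfect consistent hash that supports arbitrary additions and removals with

- $O(1)$ expected lookup time for all $1\le n\le N$,
- $O(1+N-n)$ words of memory, and
- $O(\log^7N)$ amortized expected update time.

For each fixed $\delta>0$ there is also one without private coins, with $O(1)$ expected lookup time, $O(N)$ words, and $O(N^\delta)$ amortized update time.

For the lower bounds, server names come from $[U]$. An **order-independent** scheme is a monotone ranged hash function in the sense of [5]. It is a map $f(x,S)\in S$, defined at least for $1\le|S|\le n$, such that
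$$f(x,S)\in S'\subseteq S\quad\Longrightarrow\quad f(x,S')=f(x,S).$$
The key $x$ has an arbitrary fixed distribution. The *load* of $s\in S$ is $\Pr_x[f(x,S)=s]$.

We use the cell-probe model. Each $n$-set $S$ is stored in $M\le2^w$ cells of $w\ge\log U$ bits. Preprocessing, computation and knowledge of $f$ are free. Let $t$ be the average number of probes for a random key and a uniformly random $n$-set. We take $n$ sufficiently large.

**Theorem 2.** The following hold for every order-independent scheme.

(a) Suppose $U\ge n^4$ and every load is within $\varepsilon$ of $1/|S|$ whenever $|S|\le n$. Then
$$t=\Omega\left(\frac{\min\{n\log U,\ \log(1/\varepsilon)\}}{w}\right).$$
In particular, exact balance and $w=O(\log U)$ give $t=\Omega(n)$.

(b) Suppose $U\ge4n$ and the scheme is exactly balanced on all nonempty subsets of $[U]$. Then $t=\Omega(\min\{n,U/n\}/w)$.

Rendezvous hashing matches (a) for exact balance. The better of rendezvous hashing and DxHash matches (b) up to a factor $O(w)$.

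Consider starting with $N$ slots and removing all but $\sqrt N$ of them. By (b), an order-independent perfect hash needs $\Omega(\sqrt N/\log N)$ probes per lookup. By Theorem 1, an order-dependent one needs $O(1)$.

The last theorem assumes only average-case approximate balance.

**Theorem 3.** Let $U\ge n^4$, $M\ge n$ and $1/n\le\varepsilon\le1/2$. Suppose an order-independent scheme has expected maximum load at most $(1+\varepsilon)/n$ on a uniformly random $n$-set. If it uses $B=Mw/n$ bits per server, then
$$t=\Omega\left(\frac{\log(1/\varepsilon)}{\log B}\right).$$

Theorem 3 also covers schemes with a random seed: by Markov's inequality, we can fix the seed while at most tripling $t$ and $\varepsilon$. So the polynomial dependence on $1/\varepsilon$ in the ring's memory is necessary for constant-time, order-independent lookups.

### Idea of the construction

AnchorHash follows a key through all its past owners, of which there are about $\ln(N/n)$. We instead send most keys through a *draft* hash, which finds the current owner directly but is slightly unbalanced. The remaining *reserve* keys are followed through their past owners. Their moves are biased so as to cancel the draft's error exactly.

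This requires the draft to spread a removed slot's keys almost evenly over all survivors. A ring with polylogarithmically many virtual nodes per server does not do that. We obtain it by giving each key two cells of a table and choosing the cell that has kept its owner longer.

## 2. Stages and exact correction

A **stage** starts with slots $[K]$. It supports removals and undoing the most recent outstanding removal. Write $A_m$ for the live set at size $m$, and $p_m$ for the slot removed at size $m$. We record $m$ with $p_m$.

Every random choice in a lookup uses its own portion of the key's hash values. Repeated lookups therefore make the same choices. All probabilities below are rationals with $O(\log N)$ bits, so rejection sampling realizes them exactly in $O(1)$ expected time.

**Lemma 4.** With $O(1)$ words per outstanding removal and $O(1)$ amortized expected update time, we can sample uniformly from any present or past set $A_m$ in expected time $O(\log(2K/m))$.

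*Proof.* As in [1, 9], keep the live slots in a dense array, and fill each hole with the last entry. For each position, log its overwrites and the sizes at which they occurred. To sample, choose a position in $[m]$ and binary-search its log. The logs have total length at most $K$, so concavity of the logarithm gives the time bound.

Store the array and its inverse in hash tables, recording only differences from the identity. If $O(K)$ words are allowed, ordinary arrays suffice. ∎

**Chaining stages.** We may freeze a perfect stage at size $K'$ and pass later removals to a second perfect stage on the $K'$ survivors. The survivors are renamed by their array positions, and the second stage uses independent hash values. A lookup returns the frozen stage's answer if that slot is still live, and the second stage's answer otherwise.

This is monotone. At size $m\le K'$, each live slot has probability
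$$\frac1{K'}+\Bigl(1-\frac m{K'}\Bigr)\frac1m=\frac1m,$$
so it is perfect. We chain only a constant number of stages.

**Drafts.** A draft is a monotone sequence of maps $F_m$ from keys to $A_m$. Define its load and its *flux* by
$$\lambda_m(b)=\Pr[F_m(x)=b],\qquad \varphi_m(b)=\lambda_{m-1}(b)-\lambda_m(b)\quad(b\in A_{m-1}).$$
Thus $\varphi_m(b)$ is the mass that moves from $p_m$ to $b$.

Choose reserve masses $1\ge\gamma_K\ge\gamma_{K-1}\ge\dots>0$, and put
$$\chi_m=\gamma_m-\gamma_{m-1},\qquad d_m=\frac{\gamma_{m-1}}{m-1}-\frac{\gamma_m}m.$$
We require $d_m>0$. The load that the reserve must supply, and its increment, are
$$\pi_m(b)=\frac1m-(1-\gamma_m)\lambda_m(b),\qquad \Delta_m(b)=\pi_{m-1}(b)-\pi_m(b).$$
Expanding the definitions gives
$$\Delta_m(b)=d_m-(1-\gamma_m)\Bigl(\varphi_m(b)-\frac1{m(m-1)}\Bigr)-\chi_m\Bigl(\lambda_{m-1}(b)-\frac1{m-1}\Bigr).\tag{1}$$

**Lemma 5 (exact correction).** Assume the following.

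1. $\pi_K\ge0$, and the distribution $\pi_K/\gamma_K$ can be sampled in $O(1)$ expected time.
2. For each outstanding removal $p_m$ there is a procedure, called a *trial*, with expected time $c_m\ge1$. It returns a uniform $b\in A_{m-1}$ and a number $D\in[d_m/2,\,3d_m/2]$ with $\mathbb E[D\mid b]=\Delta_m(b)$. For given hash values, later removals do not change its output.

Then there is a perfect stage whose lookup evaluates the current draft at most once and takes additional expected time
$$O\Bigl(1+\sum_m\frac{\gamma_mc_m}m\Bigr),$$
where the sum is over the outstanding removals.

*Proof.* The following choices are independent of the draft's hash values.

With probability $1-\gamma_K$, return the current draft's answer. Otherwise the key starts in the reserve, with an owner drawn from $\pi_K/\gamma_K$. If its owner is live, return that owner. If its owner is a removed slot $p_m$, put $W=\chi_m+2(m-1)d_m$ and repeat the following round until it succeeds.

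- With probability $\chi_m/W$, leave the reserve and return the current draft's answer.
- Otherwise run a trial, and accept $b$ as the new owner with probability $D/(2d_m)$.

Then continue in the same way from the new owner.

In one round the key leaves with probability $\chi_m/W$ and moves to $b$ with probability $\Delta_m(b)/W$. Since $\sum_{b\in A_m}\pi_m(b)=\gamma_m$, we have
$$\chi_m+\sum_{b\in A_{m-1}}\Delta_m(b)=\pi_m(p_m).\tag{2}$$
By induction on the removals, a key is in the reserve with owner $b$ at size $m$ with probability exactly $\pi_m(b)$. Being outside the reserve is independent of the draft. The total load of $b$ is therefore
$$\pi_m(b)+(1-\gamma_m)\lambda_m(b)=1/m.$$

A reserve key changes state only when its owner is removed, and all other keys follow a monotone draft. Hence the stage is monotone.

By (2), the rounds for $p_m$ are run with probability at most
$$\tfrac32\bigl(\chi_m+(m-1)d_m\bigr)=\frac{3\gamma_m}{2m}.$$
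Each round succeeds with probability at least $1/4$. Wald's identity gives the time bound. ∎

Taking $\gamma_m=1$ for all $m$ gives $\Delta_m(b)=d_m$ and needs no draft. This is AnchorHash's rule, and we call it a **plain stage**. By Lemma 4, its expected lookup time at size $m$ is $O(\log^2(2K/m))$.

## 3. The queue stage

**Proposition 6.** There is a perfect stage without private coins that uses $O(K)$ words and initialization time, and has $O(1)$ expected lookup time. An update at size $m$ takes $O((K/m)\log(2K))$ amortized time.

### The draft

Keep $M=80K$ cells in a queue, and rank the live slots by slot number, starting from zero. Maintain the invariant that **the cell at position $i$ belongs to the slot of rank $i\bmod m$**.

When a slot is removed, move its cells to the back of the queue, preserving their order. The remaining cells still follow the round-robin pattern of the survivors. Assign the moved cells by continuing that pattern.

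A key chooses two independent uniform cells and goes to the owner of the one nearer the front. If that owner survives a removal, its cell stays ahead of the other cell. So the draft is monotone.

Each cell stores its owner and its row $\lfloor i/m\rfloor$. Queue order is the lexicographic order on (row, owner), so the draft takes constant time. A removal changes these fields only for the removed slot's $O(K/m)$ cells.

Each slot keeps its cells in a linked stack, and a counting tree provides rank and select on the live slots. To undo a removal that moved $a$ cells, pop the last $a$ cells of the queue and return them to the restored slot in rows $0,\dots,a-1$. Only $a$ has to be recorded.

### Load and flux

The cell at position $i$ wins for $2(M-i)-1$ ordered pairs. In a decreasing nonnegative sequence, the sums over any two residue classes differ by at most the first term. Hence
$$|\lambda_m(b)-1/m|\le2/M.\tag{3}$$

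Put $H=M/m\ge80$. Let $p=p_m$ have $a$ cells, and let a survivor $b$ have $a'$ cells. Both numbers are within $1$ of $H$. An ordered pair moves from $p$ to $b$ in exactly two ways.

*One cell belongs to $p$ and a later cell belongs to $b$.* The cells of $p$ and $b$ alternate, so there are $a'(a'+1)$ or $a'(a'-1)$ such pairs. This is within $3H+2$ of $H^2$.

*Both cells belong to $p$, and the earlier one is given to $b$.* The number of such pairs is the sum of the sequence $2a-1,2a-3,\dots,1$ over one residue class of indices modulo $m-1$. It is within $2a$ of $a^2/(m-1)$, and so within $4H+3$ of $H^2/(m-1)$.

Since $H^2+H^2/(m-1)=M^2/(m(m-1))$ and $7H+5\le8H$, we obtain
$$\Bigl|\varphi_m(b)-\frac1{m(m-1)}\Bigr|\le\frac8{mM}.\tag{4}$$

### The reserve

Set
$$d_m=\frac{\lceil K/m\rceil}{2K^2}\in\Bigl[\frac1{2mK},\frac1{mK}\Bigr],\qquad \gamma_m=m\Bigl(\frac1K+\sum_{j=m+1}^Kd_j\Bigr).$$
This agrees with the definition of $d_m$ in Section 2. We have $\gamma_K=1$, so $\pi_K$ is uniform. Also
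$$\frac{\gamma_m}m\le\frac{1+\ln(K/m)}K\le\frac1m,\qquad 0\le\chi_m=\frac{\gamma_m}m-(m-1)d_m\le\frac1m.$$
By (1), (3) and (4),
$$|\Delta_m(b)-d_m|\le\frac{10}{mM}\le\frac{d_m}4.\tag{5}$$

### The trial

A slot of rank $r$ in $A_m$ has $h=\lceil(M-r)/m\rceil$ cells, and its draft load is
$$h\bigl(2M-1-2r-m(h-1)\bigr)/M^2.$$
Cut the ordered set $A_{m-1}$ in three places: at $p_m$, where the old cell count changes, and where the new cell count changes. On each of the at most four resulting intervals, $\Delta_m(b)$ is an affine function of the rank of $b$ in $A_{m-1}$. At removal time, store the endpoint slots of these intervals and their values of $\Delta_m$.

A trial samples $b\in A_{m-1}$ by Lemma 4 and finds its interval $I$. If $|I|=1$, it returns the stored value. Otherwise it keeps sampling $A_{m-1}$ until it finds some $b'\in I\setminus\{b\}$. It returns the value at the right endpoint if $b'<b$, and the value at the left endpoint otherwise.

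If $b$ has rank $j$ within $I$, then $\Pr[b'<b]=j/(|I|-1)$. So the result is unbiased. By (5) it lies in the required range.

Averaged over $b$, the expected number of extra samples is
$$\sum_{I:\,|I|>1}\frac{|I|}{m-1}\cdot\frac{m-1}{|I|-1}\le8.$$
Wald's identity gives $c_m=O(\log(2K/m))$. By Lemma 5, the expected lookup time is
$$O\Bigl(1+\frac1K\sum_{m=1}^K\log^2\frac{2K}m\Bigr)=O(1).$$
This proves Proposition 6. ∎

## 4. The ring stage

Queue updates become expensive when $m\ll K$. By then we can afford polylogarithmically many cells per surviving slot, which permits a different draft.

Put $\gamma=1/\lceil\log N\rceil^2$ and $\eta=\gamma/32$. Let $\sigma=\Theta(\log^6N)$ be the least power of two above $C\eta^{-2}\log^2N$, for a sufficiently large constant $C$.

**Proposition 7.** Let $K$ be a power of two with $M=\sigma K\le N$. There is a perfect stage with $O(M)$ words and initialization time, $O(1)$ expected lookup time, and $O(\sigma\log N)$ amortized update time.

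### The draft

Arrange $M$ cells on a cycle, and label them independently and uniformly from $[K]$ using private coins. A cell is live if its label is live. As in [5], let $G_m(u)$ be the label of the first live cell at or after $u$ at size $m$. Define
$$\operatorname{stamp}_m(u)=\max\{\tau\in\{m,\dots,K\}:G_\tau(u)=G_m(u)\}.$$
A larger stamp means that the cell has kept its owner longer.

A key chooses independent uniform cells $u,v$. It goes to $G_m(u)$ if $\operatorname{stamp}_m(u)\ge\operatorname{stamp}_m(v)$, and to $G_m(v)$ otherwise. If the winning cell's owner survives, its stamp is unchanged and the other stamp cannot increase. So the draft is monotone.

Let $L_\tau(b)$ be the fraction of cells with $G_\tau=b$, and put $L_{K+1}=0$. Call size $\tau$ *good* if
$$|L_\tau(b)-1/\tau|\le\eta/\tau\qquad\text{for all }b\in A_\tau.$$

For any fixed removal order, all sizes are good with probability at least $1-2N^{-3}$. To see this, fix $\tau$ and put $R=\lceil5(K/\tau)\ln N\rceil$. Except with probability $N^{-4}$, every $R$ consecutive cells include a live one. Condition on such a set of live cells. Their labels are independent and uniform in $A_\tau$. Thus $ML_\tau(b)$ is a sum of independent variables in $[0,R]$, with mean $M/\tau$. By the Chernoff bound, its relative deviation exceeds $\eta$ with probability at most
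$$2\exp\bigl(-\eta^2M/(3\tau R)\bigr)\le N^{-5}.$$
A union bound over $\tau$ and $b$ proves the claim.

If a removal would produce a size that is not good, freeze the ring before that removal and chain a plain stage. If size $K$ is not good, use a plain stage from the start. Perfection will therefore hold for every choice of labels. In analyzing the trials, we may assume that all sizes involved are good.

### Flux and trials

Let $p=p_m$ and $b\in A_{m-1}$. A key moves from $p$ to $b$ in three cases:

- $u$ belongs to $p$, $v$ belongs to $b$, and the stamp of $u$ is at least that of $v$.
- $v$ belongs to $p$, $u$ belongs to $b$, and the stamp of $v$ exceeds that of $u$.
- Both cells belong to $p$, and $G_{m-1}(u)=b$.

In the last case both new stamps equal $m-1$, so $u$ wins. The cells that a live slot $b$ owns with stamp at least $\tau$ have measure $L_\tau(b)$. Consequently
$$\varphi_m(b)=\sum_{\tau=m}^K\bigl(L_\tau(b)-L_{\tau+1}(b)\bigr)\bigl(L_\tau(p)+L_{\tau+1}(p)\bigr)+L_m(p)\bigl(L_{m-1}(b)-L_m(b)\bigr).$$

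Put $e_\tau=L_\tau(p)-L_\tau(b)$, so that $|e_\tau|\le2\eta/m$ for $\tau\ge m$. Sample $\tau\in\{m,\dots,K\}$ with probability $(L_\tau(b)-L_{\tau+1}(b))/L_m(b)$. By telescoping,
$$\widehat\varphi=L_m(b)\bigl(L_m(b)+e_\tau+e_{\tau+1}\bigr)+L_m(p)\bigl(L_{m-1}(b)-L_m(b)\bigr)$$
is an unbiased estimate of $\varphi_m(b)$.

Its first term is always within $11\eta/m^2$ of $1/m^2$. Its second term is within $5\eta/(m(m-1))$ of $1/(m^2(m-1))$. Hence
$$\Bigl|\widehat\varphi-\frac1{m(m-1)}\Bigr|\le\frac{16\eta}{m(m-1)}=\frac{\gamma}{2m(m-1)}.\tag{6}$$

Take $\gamma_m=\gamma$ for all $m$. Then $\chi_m=0$ and $d_m=\gamma/(m(m-1))$. By (1) and (6), a valid trial samples $b$ uniformly and returns
$$D=d_m-(1-\gamma)\Bigl(\widehat\varphi-\frac1{m(m-1)}\Bigr).$$

For each slot, store the changes in its load in a sorted array. Sampling $\tau$ and evaluating $\widehat\varphi$ then take a constant number of binary searches, so $c_m=O(\log N)$.

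Finally, $\lambda_K=L_K$, so $\pi_K(b)$ is within $\eta/K$ of $\gamma/K$. The initial reserve owner can therefore be sampled by rejection in $O(1)$ expected time. Lemma 5 applies, with additional expected time $O(1+\gamma\log^2N)=O(1)$.

### Evaluating the draft

Maintain the following structures:

- a doubly linked list of the live cells;
- the first live cell, if any, in each aligned dyadic block;
- a tournament tree for the minimum and maximum load, used to test goodness;
- for each live cell $s$, a stack describing its *arc*, the set of cells whose first live cell is $s$.

The stack partitions the arc into maximal intervals of equal stamp, with the interval farthest from $s$ on top.

When a cell dies at the removal of $p_m$, push its entire arc onto the next live cell's stack as one interval with stamp $m-1$. Merge it with the top interval if their stamps agree. Keep the dead cell's own stack for undoing.

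Each cell death costs $O(\log N)$ time and creates $O(1)$ words, including load histories and undo records. The trees are recomputed along one path when it is undone. Since size $K$ is good, each label occurs at most $2\sigma$ times. This gives the stated memory and update bounds.

For the lookup time, fix $m$ and $u$, and imagine continuing the ring regardless of goodness. Each cell is dead independently with probability $q=1-m/K$.

Use blocks whose size is the power of two in $[K/m,2K/m)$. A block contains fewer than two live cells in expectation, and is empty with probability at most $1/e$. Walk through the live cells of $u$'s block, and then scan later blocks if necessary. This finds the first live cell $s$ at or after $u$ in $O(1)$ expected time.

Next, walk down the stack of $s$ to the interval containing $u$. Each interval passed ends at a cell $c$ before $u$ whose label was removed strictly later than all labels between $c$ and $s$.

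Fix positions $c,s$ at distance $\ell$, with $u\in(c,s]$. The probability that $c,\dots,s-1$ are dead and $s$ is live is $q^\ell(1-q)$. Given this, $c$ dies strictly last with probability at most $1/\ell$, by symmetry. There are $\ell$ such pairs of positions. So the expected number of intervals passed is at most
$$\sum_{\ell\ge1}q^\ell(1-q)\le1.$$

The draft therefore takes $O(1)$ expected time. The ring is frozen with probability $O(N^{-3})$, and a lookup then costs $O(N)$ in expectation, which contributes $o(1)$. This proves Proposition 7. ∎

## 5. Proof of Theorem 1

We use a range hash $J(x,N)$ that is exactly uniform on $[N]$, satisfies $J(x,N+1)\in\{J(x,N),N\}$, and takes $O(1)$ expected time and memory. Under uniform hashing, FlipHash with no cap on its retries has these properties [3], as does JumpBackHash [4].

For $N$ below a fixed constant, use a plain stage with initial owner $J(x,N)$. Otherwise let $K_1$ be the power of two in $(N/4,N/2]$, and let $K_2=K_1/\sigma$. Chain three stages:

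1. a plain stage from size $N$ to $K_1$, with initial owner $J(x,N)$;
2. a queue stage from $K_1$ to $K_2$;
3. a ring stage from $K_2$ downwards.

Each has $O(1)$ expected lookup time. In the queue stage $K_1/m\le\sigma$, so all updates take $O(\sigma\log N)=O(\log^7N)$ amortized expected time.

Additions follow [1, 9]. If $n<N$, undo the last outstanding removal and give the restored slot to the new server. This reverses a monotone step and restores a balanced assignment. If $n=N$, the assignment is $J(x,N)$, and we increment $N$. Both cases preserve perfection.

The first stage uses $O(1+N-n)$ words. The other two need $O(N)$ words and initialization time, and their initial states do not depend on which slots were removed. They are not used until $N-n\ge N/2$.

Build them gradually, with $O(1)$ steps per removal, while $N-n$ goes from $N/4$ to $N/2$. Log these steps and reverse them on additions. These stages then occupy memory only when $N-n\ge N/4$, which proves the memory bound.

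For the version without private coins, use arrays in Lemma 4. After the plain stage, chain $O(1/\delta)$ queue stages, each reducing the size by a factor of at most $\lceil N^{\delta/2}\rceil$. Updates take $O(N^{\delta/2}\log N)=O(N^\delta)$ amortized time. ∎

## 6. Proof of Theorem 2

An order-independent scheme gives every key a total order on $[U]$, as observed in [5]. Put $a\prec_xb$ if $a\ne b$ and $f(x,\{a,b\})=a$. By monotonicity, $f(x,S)$ precedes every other member of $S$. Applying this to triples shows that $\prec_x$ is transitive.

Also $t\ge1$, because no answer belongs to every $n$-set. In particular $tw\ge\log U$.

Call $s$ *deep* for $x$ if at least $U/(4n)$ names precede it. Define
$$\psi(y)=\max_{|Y|>y,\ s\in Y}\ \Pr_x[s\text{ is deep and is first in }Y].$$
The next lemma is a rectangle argument in the style of [13].

**Lemma 8.** For $0<y<U$,
$$2^{8tw}\max\{n\psi(y),(y/U)^n\}\ge1/4.$$

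*Proof.* Call $(x,S)$ useful if the lookup makes at most $T=\lfloor4t\rfloor$ probes and its answer is deep. The first condition fails with probability at most $1/4$. For fixed $x$, the set $S$ contains a name that is not deep with probability at most $1/4+n/U\le1/2$. So useful pairs have mass at least $1/4$.

Pad the lookups to $T$ probes. There are at most $2^{2Tw}$ transcripts of addresses and contents. The answer is determined by the key and the transcript. Hence the useful pairs with a given transcript form a product $Q\times\mathcal S$.

Consider a nonempty such product, and let $Y$ be the union of the sets in $\mathcal S$. If $|Y|\le y$, then $\Pr[\mathcal S]\le(y/U)^n$.

Suppose instead that $|Y|>y$. Each $x\in Q$ has the same answer on every member of $\mathcal S$. That answer is deep, is first in $Y$, and belongs to any fixed member of $\mathcal S$. Hence $\Pr[Q]\le n\psi(y)$. Summing over transcripts proves the lemma. ∎

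Fix $s$, and let $I_u$ indicate $s\prec_xu$ for $u\ne s$. For a set $V\not\ni s$, the moment $\mathbb E\prod_{u\in V}I_u$ is the load of $s$ in $V\cup\{s\}$. Under a uniformly random order, this moment is $1/(|V|+1)$.

**Part (b).** All these moments agree with those of a uniformly random order. By inclusion–exclusion, so does the joint law of the $I_u$; compare [12]. Given its size, the set of predecessors of $s$ is therefore uniform. It follows that
$$\psi(U/2)\le\Bigl(1-\frac1{4n}\Bigr)^{U/2-1}.$$
Lemma 8 gives
$$8tw+\log n+2=\Omega(\min\{U/n,\ n\}).$$
Since $\log n+2\le\log U\le tw$, part (b) follows.

**Part (a).** Let $k$ be the largest integer with $2k\le n-1$ and $\varepsilon(2U)^{2k}\le1$. We may assume $\varepsilon\le1$, so $k\ge0$.

Take $y=U^{7/8}$, a set $Y\ni s$ with $|Y|>y$, and put $y'=|Y|-1$. Define
$$Z=\sum_{u\in Y\setminus\{s\}}I_u-\frac{y'}{U-1}\sum_{u\ne s}I_u.$$
If $s$ is deep and first in $Y$, then $Z\ge y'/(4n)$.

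Under a uniformly random order, and given the rank of $s$, the variable $Z$ is a centered hypergeometric variable. Hoeffding's inequality gives $\Pr[|Z|\ge z]\le2e^{-2z^2/y'}$. Integrating gives $\mathbb EZ^{2k}\le(ky')^k$ for $k\ge1$.

As a polynomial in the $I_u$, the power $Z^{2k}$ has degree at most $n-1$. The absolute values of its coefficients sum to at most $(2U)^{2k}$. For our scheme, therefore,
$$\mathbb EZ^{2k}\le(ky')^k+\varepsilon(2U)^{2k}\le2(ky')^k.$$
Markov's inequality, together with $k\le n/2$, $y'\ge y/2$ and $n^3\le U^{3/4}$, yields
$$\psi(y)\le2\bigl(16U^{-1/8}\bigr)^k.$$
This also holds for $k=0$, and the right side is at least $(y/U)^n$. By Lemma 8,
$$8tw\ge k\bigl(\tfrac18\log U-4\bigr)-\log n-3.$$
Together with $tw\ge\log U$, this gives $tw=\Omega((k+1)\log U)$. By the choice of $k$, the last expression is $\Omega(\min\{n\log U,\log(1/\varepsilon)\})$. ∎

## 7. Proof of Theorem 3

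Replacing $\varepsilon$ by $\max\{\varepsilon,n^{-1/2}\}$ changes $\log(1/\varepsilon)$ by at most a factor of two. So assume $\varepsilon\ge n^{-1/2}$. Norms and inner products below are in $L^2$ of the uniform probability measure on $[U]$ or $[U]^2$.

Let $P_x$ be the set of the first $\lfloor U/n\rfloor$ names in the order of $x$. Put
$$\kappa_x=\frac{U}{|P_x|}\mathbf 1_{P_x}.$$
We first show that balance forces a spectral expansion property of these sets. We then run many lookups in parallel. Parallel queries come from [14], and the use of expansion for cell-probe bounds follows the viewpoint of [15].

### Step 1: balance bounds a Hilbert–Schmidt norm

Let $\Gamma$ be the positive semidefinite operator with kernel $\mathbb E_x[\kappa_x(a)\kappa_x(b)]$. We claim that
$$\|\mathbb E_x\kappa_x\|=O(1),\qquad\|\Gamma\|_{\rm HS}^2=O(n\varepsilon).\tag{7}$$

Draw independent uniform names $s_1,\dots,s_n$. Let $\ell$ be the probability over $x$ that $s_1$ strictly precedes all the others.

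The sum of the squared loads is at most the maximum load. So, conditional on the names being distinct, $\mathbb E(n\ell-1)^2\le\varepsilon$. A repeated name occurs with probability at most $n^2/(2U)$. Conditional on that event, the expectation is at most $n+1$ by symmetry. Thus
$$\mathbb E(n\ell-1)^2\le2\varepsilon.$$

Put $h_1(a)=\mathbb E[\ell\mid s_1=a]$ and $h_2(a,b)=\mathbb E[\ell\mid s_1=a,s_2=b]$. The $n-1$ functions $h_2(s_1,s_j)-h_1(s_1)$ are projections of $\ell-1/n$ onto mutually orthogonal subspaces. Jensen's and Bessel's inequalities give
$$\|h_1\|\le\frac2n,\qquad\|h_2-h_1\|^2\le\frac{2\varepsilon}{n^2(n-1)}.\tag{8}$$

Let $\rho=\rho_x(a)$ be the fraction of names $b$ with $b\preceq_xa$. Then $h_1(a)=\mathbb E_x(1-\rho)^{n-1}$. Define
$$g(a,b)=\mathbb E_x\bigl[\mathbf 1_{b\preceq_xa}(1-\rho)^{n-2}\bigr],\qquad \bar g(a)=\mathbb E_bg(a,b)=\mathbb E_x\bigl[\rho(1-\rho)^{n-2}\bigr].$$
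The sum $g+h_2$ does not depend on $b$, so $g-\bar g=-(h_2-h_1)$. Splitting at $\rho=4\ln n/n$ gives
$$\bar g\le\frac{8\ln n}n\,h_1+\frac1{n^2}.$$
By (8) and $\varepsilon\ge n^{-1/2}$,
$$\|g\|^2=O\Bigl(\frac{\varepsilon}{n^3}+\frac{\log^2n}{n^4}\Bigr)=O\Bigl(\frac\varepsilon{n^3}\Bigr).$$

For $a\in P_x$ we have $(1-\rho)^{n-1}\ge1/e$ and $\kappa_x(a)\le2n$. Therefore
$$\mathbb E\kappa_x(a)\le2en\,h_1(a),\qquad \mathbb E[\kappa_x(a)\kappa_x(b)]\le4en^2\bigl(g(a,b)+g(b,a)\bigr).$$
This proves (7).

### Step 2: split the spectrum

Let $\Pi$ project onto the eigenvectors of $\Gamma$ with eigenvalue at least $\sqrt\varepsilon$. By (7),
$$\mathbb E\|\Pi\kappa_x\|^2=\operatorname{tr}(\Pi\Gamma)\le\|\Gamma\|_{\rm HS}^2/\sqrt\varepsilon=O(n\sqrt\varepsilon).$$
For each fixed $\xi$ with $\|\xi\|\le1$, we have $\mathbb E\langle\xi,(I-\Pi)\kappa_x\rangle^2\le\sqrt\varepsilon$. Hence
$$\Pr_x\bigl[\langle\xi,(I-\Pi)\kappa_x\rangle\ge1/2\bigr]\le4\sqrt\varepsilon.\tag{9}$$

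We use the standard symmetrization and contraction bound [16]. For independent copies $v_1,\dots,v_k$ of a random vector $v$ in a Euclidean space,
$$\mathbb E\sup_{\|\xi\|\le1}\Bigl(\frac1k\sum_i|\langle\xi,v_i\rangle|-\mathbb E|\langle\xi,v\rangle|\Bigr)\le2\sqrt{\mathbb E\|v\|^2/k}.$$
Apply it to $v=\Pi\kappa_x$. Since $\kappa_x\ge0$, (7) gives
$$\mathbb E|\langle\xi,v\rangle|\le\langle|\Pi\xi|,\mathbb E\kappa_x\rangle=O(1).$$
So there is an absolute constant $C_0$ with the following property. If $k\ge n\sqrt\varepsilon$, then $k$ independent keys satisfy, with probability at least $31/32$,
$$\frac1k\sum_{i=1}^k|\langle\xi,\Pi\kappa_{x_i}\rangle|\le C_0\|\xi\|\qquad\text{for all }\xi.\tag{10}$$

### Step 3: find a large rectangle

Fix $0<c<1$ with $C_0\sqrt{2c}\le1/64$. Put $T=\lceil8t\rceil$ and $k=\lfloor cn/(Tw)\rfloor$. Since $t\ge1$, it suffices to prove
$$T\log B=\Omega(\log(1/\varepsilon))-O(1).\tag{11}$$

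This is immediate if $T>\log n$. If $k<n\sqrt\varepsilon$, then $Tw\ge c/(2\sqrt\varepsilon)$, and (11) follows from $T\log B\ge\log(Tw)$. So assume $T\le\log n\le B$ and $k\ge n\sqrt\varepsilon$.

Draw $k$ independent keys and a uniform $n$-set $S$. Call index $i$ *successful* if its lookup finishes within $T$ probes with an answer outside $P_{x_i}$. The answer is outside $P_{x_i}$ exactly when $S\cap P_{x_i}=\varnothing$, which has probability at least $1/4$. So each index succeeds with probability at least $1/8$.

It follows that at least $k/16$ indices succeed with probability at least $1/16$. Call a pair (key tuple, $S$) useful if this happens and (10) holds. Useful pairs have mass at least $1/32$.

Run the lookups in $T$ parallel rounds. In each round, record the set of probed addresses, padded to size $k$, and their contents. Put
$$\alpha=Tk\log(eM/k),\qquad\beta=Tkw.$$
A fixed $S$ occurs in at most $2^\alpha$ transcripts. A fixed key tuple occurs in at most $2^\beta$.

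The useful pairs with a given transcript form a product $Q\times\mathcal S$. Products with $\Pr[Q]<2^{-\alpha-7}$ have total mass at most $2^{-7}$. The same holds for products with $\Pr[\mathcal S]<2^{-\beta-7}$. Hence some product satisfies
$$\Pr[Q]\ge2^{-\alpha-7},\qquad\Pr[\mathcal S]\ge2^{-\beta-7}.\tag{12}$$

### Step 4: bound the rectangle

Let $Z$ be the set of names that occur in no member of $\mathcal S$, and let $z=|Z|/U$. Since $\Pr[\mathcal S]\le(1-z)^n$, (12) gives
$$z\le(\beta+7)/n\le2c.$$

Take a tuple in $Q$. Its answers are the same for every $S\in\mathcal S$. For each successful index, therefore, $P_{x_i}\subseteq Z$ and $\langle\mathbf 1_Z,\kappa_{x_i}\rangle=1$.

By (10) and the choice of $c$, at most $k/32$ indices have $\langle\mathbf 1_Z,\Pi\kappa_{x_i}\rangle\ge1/2$. So at least $k/32$ indices have
$$\langle\mathbf 1_Z,(I-\Pi)\kappa_{x_i}\rangle\ge1/2.$$

We may assume $4\sqrt\varepsilon<1$, since otherwise (11) is trivial. The set $Z$ is fixed, so (9) and a union bound over sets of indices give
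$$\Pr[Q]\le2^k(4\sqrt\varepsilon)^{k/32}.$$
Comparing with (12) and dividing logarithms by $k$, we obtain
$$T\log(eM/k)\ge\tfrac1{64}\log(1/\varepsilon)-O(1).$$
Finally, $eM/k=O(TB)=O(B^2)$. This proves (11), and hence Theorem 3. ∎

## 8. What remains open

Theorem 1 is an asymptotic result, and I have not optimized its update exponent or its constants. Three questions remain.

1. Can constant lookup time be combined with AnchorHash's constant update time?
2. Can the memory be reduced to $O(n)$ when $n\ll N$?
3. For order-independent schemes with linear memory, where does the optimal lookup time lie between the logarithmic bound of Theorem 3 and the $O(1/\varepsilon)$ of multi-probe hashing?
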